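\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill\vrule height6pt width5pt depth0pt\medskip}
\def\Proof{\noindent{\bf Proof.}~}
\def\bC{{\mathbb C}}
\def\P{{\mathbb P}^1}
\def\M{{\cal M}}
\def\H{{\cal H}}
\def\s{\sigma}
\def\e{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\centerline{\Large Functions with alternating monodromy on an arbitrary curve}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\vspace{1.5cm}
\noindent{\bf Abstract:}
{\it By a theorem of Magaard and V\"olklein, a general curve of genus $g\ge3$
has a cover to $\P$ of degree $n$ with monodromy group $A_n$ and double
transpositions as branch cycles exactly when $n\ge2g+1$. We prove that every
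curve of genus $g\ge2$ has such a cover for all $n\ge\lfloor(9g+17)/4\rfloor$.
We also realize other prescribed cycle types on every curve.}

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge2$ over $\bC$. If $X$ is
general, then every cover $X\to\P$ has at least $3g$ branch points, as Zariski
observed (see \cite{MV}, Remark 2.2). By the Riemann-Hurwitz formula, a cover
with even branch cycles then has degree $n\ge2g+1$. Magaard and V\"olklein
\cite{MV} proved that for $g\ge3$ the general curve has a cover with monodromy
group $A_n$ in each of these degrees. The branch cycles can be taken to be all
double transpositions, or all 3-cycles. Bouw and Wewers \cite{BW} obtained
analogues in positive characteristic, and the 3-cycle covers of degree $2g+1$
were counted in \cite{FMNP}.

These results show that a Hurwitz space dominates the moduli space $\M_g$, and
so they give no information about a curve specified in advance. For arbitrary
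$X$, Artebani and Pirola \cite{AP} proved that $A_n$ occurs for all
$n\ge12g+4$. This is the best bound we know of in the literature. Their covers
have poles of high order, and they point out the difficulty of simplifying the
ramification without changing $X$.

We show that the covers of Magaard and V\"olklein exist on all curves, in a
range close to the one for the general curve. The main result
(Theorem \ref{main}) is this:

\begin{quote}
{\it Every curve $X$ of genus $g\ge2$ has a cover to $\P$ of degree $n$, with
monodromy group $A_n$ and only double transpositions as branch cycles, for each}
$$n\ \ge\ \left\lfloor\frac{9g+17}{4}\right\rfloor .$$
\end{quote}

\noindent
In fact $n\ge2g+1+h^0(L^2)$ suffices, where $L$ is the line bundle of any base
point free pencil on $X$. For hyperelliptic curves, for example, this is
$n\ge2g+4$. We do not know whether $n\ge2g+1$ suffices for every curve of genus
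$g\ge3$. In the degrees left open, we show that the exceptional curves, if there
are any, have codimension at least $n-2g-4$ in $\M_g$ (Corollary \ref{codim}).

Section 4 treats other cycle types, again on every curve and with monodromy
group $A_n$ or $S_n$. Let $r$ be the number of branch points, and assume the
Riemann-Hurwitz relation. A class of $S_n$ with at least $\max(2,g/2)$ cycles
of length 2 can be prescribed at all branch points as soon as $r\ge3g+5$
(Theorem \ref{twocycles}). This is within 5 of Zariski's bound. An arbitrary
nontrivial class can be prescribed as soon as $r\ge12g+2$, and so can any list
of nontrivial classes that each move at most half of the letters
(Theorem \ref{all}).

The proofs have two steps. First we alter a function on $X$ inside finitely many
discs, in such a way that the changes in the complex structure cancel. This is a
form of Schiffer's variation. For double transpositions, the key is a rational
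function (Lemma \ref{model}) that removes $c$ obstructions at the price of only
$c+2$ branch points. Then we enlarge the cover by means of the boundary of a
Hurwitz space, as in \cite{MV}, but keeping track of a single fiber over $\M_g$.

\section{Tuples that are regular at a curve}

Throughout, $X$ is a curve of genus $g\ge2$ and $K$ is a canonical divisor on it.
Permutations act on the right. The index $\ind\tau$ of $\tau\in S_n$ is $n$
minus the number of its cycles (fixed letters included), and $\supp\tau$ is the
number of letters it moves. Thus $\supp\tau\le2\ind\tau$. We use the same
notation for conjugacy classes.

A tuple $\s=(\s_1,\dots,\s_r)$ of nontrivial elements of $S_n$ is
{\bf admissible} if it has product 1 and generates a transitive group. It has
genus $g$ if
\begin{equation}\label{RH}
\ind\s_1+\dots+\ind\s_r\ =\ 2n+2g-2 .
\end{equation}
A cover of $\P$ is of type $\s$ if its branch cycles with respect to some
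homotopy basis are $\s_1,\dots,\s_r$. Let $\H_\s$ be the Hurwitz space of such
covers, with ordered branch points, modulo ${\rm PGL}_2(\bC)$. It is smooth of
dimension $r-3$, and it has a morphism $\Phi_\s:\H_\s\to\M_g$ (see \cite{MV},
\S2). Changing the homotopy basis does not change $\H_\s$, and it allows us to
put the cycle types of the entries in any order.

\begin{Definition}
An admissible tuple $\s$ of genus $g$ is {\bf regular at $X$} if the fiber
$\Phi_\s^{-1}([X])$ has an irreducible component of codimension $3g-3$ in $\H_\s$.
\end{Definition}

In particular, $X$ then has a cover of type $\s$. The point of the definition is
that regularity passes to larger tuples.

\begin{Lemma}\label{coalesce}
Let $\s$ be an admissible tuple of genus $g$. Let $\s'$ arise from $\s$ by
replacing a block of at least two consecutive entries by its product. Let
$\Omega$ be an orbit of the group generated by $\s'$, and let $\rho$ be the
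tuple induced by $\s'$ on $\Omega$, with trivial entries deleted. If $\rho$ has
genus $g$ and is regular at $X$, then $\s$ is regular at $X$.
\end{Lemma}

\Proof Let $r$ be the length of $\s$, and let $\bar\H$ be the closure of $\H_\s$
in the space of admissible covers (\cite{HM}, \cite{ACV}). It has pure dimension
$r-3$ and is finite over $\bar\M_{0,r}$. Taking the stable model of the source
extends $\Phi_\s$ to $\bar\Phi:\bar\H\to\bar\M_g$. The boundary $\partial$ of
$\bar\H$ is the preimage of the boundary of $\bar\M_{0,r}$, so it is locally
the zero set of one function.

Choose a cover $f:X\to\P$ of type $\rho$ at which the fiber of $\Phi_\rho$ has
codimension $3g-3$. Add further components to obtain a possibly disconnected
cover with branch cycles $\s'$. Attach a second line to the base, at the point
that corresponds to the product of the block. Over this line take the cover
whose branch cycles are the entries of the block and the inverse of their
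product. Identifying corresponding points over the node gives an admissible
cover with a smoothing of type $\s$, hence a point $\xi\in\partial$. Its source
has arithmetic genus $g$ and contains $X$. Therefore $\bar\Phi(\xi)=[X]$.

The points of $\partial$ near $\xi$ arise by moving the marked points on the two
lines. Each of them has a unique component of genus $g$. This component is a
cover of type $\rho$ near $f$, and it determines the value of $\bar\Phi$. The
resulting local map $\partial\to\H_\rho$ lies over the map that forgets the
second line and the superfluous marked points. So its fibers have dimension at
most $r-4-\dim\H_\rho$. It follows that $\partial\cap\bar\Phi^{-1}([X])$ has
dimension at most $r-3g-1$ at $\xi$.

Now let $Z$ be a component of $\bar\Phi^{-1}([X])$ through $\xi$. Then
$\dim Z\ge r-3g$, so $Z\not\subset\partial$. Since $Z\cap\partial$ has
codimension 1 in $Z$, we get $\dim Z=r-3g$.\qed

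To produce regular tuples we use the following surgery. Let $f$ be a nonconstant
meromorphic function on $X$. Let $D_i$ be finitely many disjoint closed
coordinate discs, and fix thin annuli around their boundaries that contain no
zero or pole of $df$. Let $F_i$ be a holomorphic function on the $i$-th annulus,
close to $f$. Then $F_i=f\circ\gamma_i$ near $\partial D_i$, for a unique
holomorphic map $\gamma_i$ close to the identity. Cutting out the discs and
gluing them back by the $\gamma_i$ gives a curve $X'$ of genus $g$. If each
$F_i$ extends meromorphically to $D_i$, then $f$ and the $F_i$ fit together to a
cover $X'\to\P$. It has the ramification of $F_i$ on $D_i$, and that of $f$
elsewhere.

If the $F_i$ depend holomorphically on parameters, then so does the point of
Teichm\"uller space defined by $X'$. For $F_i=f+\eta v_i+O(\eta^2)$, the
Kodaira-Spencer class at $\eta=0$ is represented, up to sign, by the vector
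fields $v_i/df$ on the annuli (\cite{Ko}, Ch.~4). Under Serre duality it is the
functional
\begin{equation}\label{KS}
q\ \longmapsto\ \sum_i\frac1{2\pi\sqrt{-1}}\oint_{\partial D_i}\frac{v_i\,q}{df}
\end{equation}
on the space $H^0(2K)$ of holomorphic quadratic differentials.

\begin{Lemma}\label{surgery}
Let $m\ge1$. Suppose that on the annuli
$$F_i\ =\ f+\e^m v_i(z,w,\e),$$
where $v_i$ is holomorphic in the coordinate $z$ and in $(w,\e)$ near
$(w_0,0)\in\bC^N\times\bC$. Let $\kappa(w)$ be the functional (\ref{KS}) formed
with the $v_i(z,w,0)$. Assume:

\noindent(a) $\kappa(w_0)=0$, and $\kappa$ is a submersion at $w_0$.

\noindent(b) For $\e\ne0$ the $F_i$ extend to holomorphic families of maps
$D_i\to\P$, and the resulting covers all have the same list of cycle types of
branch cycles.

\noindent Then some tuple with these cycle types is regular at $X$.
\end{Lemma}

\Proof Perform the surgery with $f+\eta v_i(z,w,\e)$, where $\eta$ is an
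independent variable. In coordinates on Teichm\"uller space centered at $X$, we
get a holomorphic map $\Psi(w,\e,\eta)$ that vanishes for $\eta=0$. Thus
$\Psi=\eta\Psi_1$, and $\Psi_1(w,0,0)$ is $\kappa(w)$ up to a linear
isomorphism. Apply the implicit function theorem to $\Psi_1(w,\e,\e^m)$. For a
fixed small $\e\ne0$, it gives a point $w_1$ near $w_0$ at which
$w\mapsto\Psi(w,\e,\e^m)$ vanishes and is a submersion. By (b), the covers with
$w$ near $w_1$ define a holomorphic map into some $\H_\rho$. The preimage of
$\Phi_\rho^{-1}([X])$ under this map has codimension $3g-3$ at $w_1$. As
$\H_\rho$ is smooth, the fiber has codimension at least $3g-3$ at the image of
$w_1$, and hence exactly $3g-3$.\qed

We will use the following consequence of the nonvanishing of Wronskians: in a
$c$-dimensional space of sections of a line bundle on $X$, no nonzero section
vanishes to order $\ge c$ at a general point.

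\section{Covers branched by double transpositions}

\begin{Lemma}\label{model}
Let $m\ge3$. There is a holomorphic family of rational functions $B_a$ of degree
$m+1$, with $a=(a_2,\dots,a_{m-1})$ near $0\in\bC^{m-2}$, such that:

\noindent(i) At infinity, $B_a(z)=z+\sum_{j\ge2}b_j(a)z^{1-j}$, where
$b_j(a)=a_j$ for $j<m$ and $b_m(0)\ne0$.

\noindent(ii) $B_a$ has simple poles and exactly $m$ branch points, and each
branch cycle is a double transposition.
\end{Lemma}

\Proof Let $\psi(z)=(z^m+z)/(z^{m+1}+1)$. Then $\psi(1/z)=\psi(z)$, and
$-(z^{m+1}+1)^2\psi'(z)$ equals
$$z^{2m}+mz^{m+1}-mz^{m-1}-1\ =\ (z^2-1)(1+z^2+\dots+z^{2m-2}+mz^{m-1}).$$
The root $1$ is simple. The root $-1$ has multiplicity at most 3, because the
polynomial has four terms. Since $2m>4$, there is a root $s\ne\pm1$. The
triangle inequality, applied to the second factor, shows that $|s|\ne1$.

Put $\beta=-\psi(s)$. We have $z^{m+1}+1\pm(z^m+z)=(z^m\pm1)(z\pm1)$, so on
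$\bC^*$ the function $\psi$ takes the values $0,\infty,\pm1$ only on the unit
circle. Hence $\beta\ne0,\infty,\pm1$. Let $Q=z^m+\beta$. Then
\begin{equation}\label{Q}
Q(s)=\frac{s^{2m+1}-s}{s^{m+1}+1}\ne0,\qquad Q(1/s)=-s^{-m-1}Q(s).
\end{equation}
Define
$$B_0\ =\ z+\frac{(\beta^{-1}-\beta)z}{Q}\ =\
-\frac1\beta+\frac{(z^{m+1}+1)(\psi(z)+\beta)}{\beta Q}.$$
The first expression shows that $B_0$ has degree $m+1$ and simple poles, and
that it satisfies (i). The second shows that $s$ and $1/s$ are critical points
with the same value $-1/\beta$. If $\omega^m=1$, then
$B_0(\omega z)=\omega B_0(z)$. So the $2m$ distinct points $\omega s^{\pm1}$ are
critical, with values $-\omega/\beta$. By Riemann-Hurwitz they are simple and
there are no others. Thus $B_0$ satisfies (ii).

Consider the $2m$-dimensional manifold of functions $z+U/V$, where $V$ is monic
of degree $m$, and $U$ is prime to $V$ and of degree $<m$. Its tangent space at
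$B_0$ consists of the functions $A/Q^2$ with $\deg A<2m$. The Laurent
coefficients $b_2,\dots,b_{m-1}$ have independent differentials there, with
common kernel given by $\deg A\le m+1$. Let $\Delta_\omega$ be the difference of
the values at the critical points near $\omega s$ and $\omega/s$. By (\ref{Q}),
its differential sends $z^j/Q^2$ to
$$\frac{(\omega s)^j}{Q(s)^2}-\frac{(\omega/s)^j}{Q(1/s)^2}\ =\
\omega^j\,\frac{s^j-s^{2m+2-j}}{Q(s)^2}.$$
For $0\le j<m$ the last fraction is nonzero, since $|s|\ne1$. The matrix
$(\omega^j)$ is invertible. So the $\Delta_\omega$ and $b_2,\dots,b_{m-1}$
together have independent differentials at $B_0$. We can therefore solve the
equations $\Delta_\omega=0$, $b_j=a_j$ holomorphically in $a$.\qed

\begin{Lemma}\label{core}
Let $f:X\to\P$ have degree $d$. Let $R$ and $P$ be the divisors of zeros and
poles of $df$, and put $c=h^1(P)$. Then there is a tuple, regular at $X$, with
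the following entries:

\noindent(i) one entry with the same nontrivial cycle lengths as the branch
cycle of $f$ at $\infty$ (omitted if all poles of $f$ are simple);

\noindent(ii) $\deg R$ transpositions;

\noindent(iii) $c+2$ double transpositions if $c>0$, and two more transpositions
if $c=0$.

\noindent For $c=0$ the tuple lies in $S_{d+1}$.
\end{Lemma}

\Proof Put $m=c+2$. If $m\ge3$, take $B_a$ from Lemma \ref{model}. If $m=2$,
take $B_a=z+1/z$, with no parameters.

Let $Z\le R$ be an effective divisor of degree 2. The function $1\in H^0(P)$
does not vanish on $Z$, so $h^1(P-Z)\le c+1$. Hence a general point $x$
satisfies
\begin{equation}\label{van}
h^1(P+cx)=0,\qquad h^1(P+(c+1)x-Z)=0\quad\mbox{for all such $Z$.}
\end{equation}
We may also assume that $f(x)$ is finite and is not a branch point. By
(\ref{van}), a general $\varphi\in H^0(P+(c+1)x)$ has a pole of order exactly
$m-1$ at $x$, takes distinct values at the distinct points of $R$, and has
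nonzero derivative at the multiple points of $R$.

At a point $y$ of $R$, choose a coordinate with $f=f(y)+z^e$. Near $x$ use the
coordinate $z=f-f(x)$. On small discs around these points put
$$F_y=f+\e^m v_y(z),\qquad F_x=f(x)+\e B_a(z/\e),\qquad a_j=\e^{m-j}w_j .$$
Here $v_y$ is a polynomial of degree $\le e-2$. The parameter $w$ consists of
$w_2,\dots,w_{m-1}$ and the coefficients of all $v_y$. On the annulus around $x$
we have
$$F_x=f+\e^m\bigl(v_x(z)+O(\e)\bigr),\qquad
v_x(z)=\sum_{j=2}^{m-1}w_jz^{1-j}+b_m(0)z^{1-m}.$$

We check the hypotheses of Lemma \ref{surgery}. The map $\kappa$ is affine. A
quadratic differential annihilated by the image of its linear part vanishes on
$R+cx$. But $2K-R-cx\sim K-P-cx$ has no sections, by (\ref{van}). So $\kappa$ is
a submersion. Scale $\varphi$ so that its leading coefficient at $x$ is
$b_m(0)$. Choose $w_0$ such that $v_x$ is the principal part of $\varphi$ at $x$
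and each $v_y$ is its Taylor polynomial at $y$. For $q\in H^0(2K)$, the form
$\varphi q/df$ has poles only at $x$ and on $R$. The residue theorem gives
$\kappa(w_0)=0$. This proves (a).

Let $w$ be near $w_0$ and let $\eta=\e^m$ be small and nonzero. If $e=2$, then
$F_y$ has one critical point, with value $f(y)+\eta v_y(0)$. If $e\ge3$, then
$v_y'(0)\ne0$. In this case $F_y$ has $e-1$ simple critical points $z_j$,
asymptotic to the $(e-1)$-th roots of $-\eta v_y'(0)/e$. The values at these
points are
$$f(y)+\eta v_y(0)+(1-1/e)\,\eta\,v_y'(0)\,z_j\,(1+o(1)),$$
and they are distinct. Different points $y$ give different critical values,
because the $v_y(0)$ are distinct. This accounts for the entries (ii). The
critical values of $F_x$ lie near $f(x)$, away from all the others, and they
give the entries (iii). The poles of $F_x$ are simple, and for $m=2$ there is
just one. This proves (b), and the assertion about the degree.\qed

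\begin{Lemma}\label{pencil}
There is a cover $f:X\to\P$ such that $L=f^*{\cal O}(1)$ satisfies
$h^0(L^2)\le(g+13)/4$.
\end{Lemma}

\Proof Take $f$ of the least possible degree $d$. By the existence theorem of
Brill-Noether theory (\cite{ACGH}, Ch.~V) we have $d\le(g+3)/2$, and in case of
equality there are infinitely many choices of $L$. So if $g=5$ and $d=4$ we may
assume $L^2\not\cong{\cal O}(K)$. Put $h=h^0(L^2)$ and $c=h^1(L^2)$. Then
$h=2d+1-g+c$ and $h\ge3$.

Coppens and Martens (\cite{CM}, Theorem 2.3) proved that a curve of gonality $d$
has Clifford index at least $d-3$. That is, $\deg M-2h^0(M)+2\ge d-3$ for every
line bundle $M$ with $h^0(M),h^1(M)\ge2$. If $c\ge2$, this gives
$h\le(d+5)/2\le(g+13)/4$.

Now let $c\le1$, so that $h\le5$. This suffices for $g\ge7$. For $g=2$ we have
$h=3$. For $3\le g\le6$ we need $h\le4$. If $h=5$, then $c=1$ and
$g+3=2d\le2g-2$. This forces $g=5$, $d=4$ and $L^2\cong{\cal O}(K)$, which we
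have excluded.\qed

\begin{Theorem}\label{main}
Let $X$ be any curve of genus $g\ge2$. Then $X$ has a cover to $\P$ of degree
$n$, with monodromy group $A_n$ and with all inertia groups generated by double
transpositions, in each of the following cases:

\noindent(i) $n\ge\lfloor(9g+17)/4\rfloor$.

\noindent(ii) $n\ge2g+1+h^0(L^2)$, where $L=f^*{\cal O}(1)$ for some cover
$f:X\to\P$.
\end{Theorem}

\Proof By Lemma \ref{pencil} it suffices to treat (ii). Put $d=\deg f$ and
$h=h^0(L^2)$. We may assume that $f$ has simple poles. In Lemma \ref{core} we
then have ${\cal O}(P)\cong L^2$, $\deg R=2d+2g-2$ and $c=h-2d-1+g$. We obtain a
tuple $\rho$ on a set $\Omega$, regular at $X$, of length
$$\deg R+c+2\ =\ 3g+h-1 .$$
We may assume that its first entries are transpositions $\tau_1,\dots,\tau_{2l}$
and that the others are double transpositions. If $c=0$, then $l=d+g$. If $c>0$,
then $g\ge3$ and $l=d+g-1$. In both cases $l\ge4$ and $|\Omega|\ge3$.

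Take new letters $y_0,\dots,y_l$. Put $\tau'_{2j-1}=\tau'_{2j}=(y_{j-1},y_j)$,
and replace each $\tau_i$ by $\tau_i\tau'_i$. Choose $\omega\in\Omega$ fixed by
$\tau_1$. Let $u=(\omega,y_2)$ if $\tau_{2l}$ moves $\omega$, and
$u=(\omega,y_l)$ otherwise. Replace the first entry $\tau_1\tau_1'$ by the two
entries $\tau_1u$ and $u\tau_1'$. The result is an admissible tuple $\s$ of
$3g+h$ double transpositions. The degree has grown by $l+1$ and the sum of the
indices by $2l+2$. So $\s$ has genus $g$, and by (\ref{RH}) its degree is
$n=2g+1+h$. Lemma \ref{coalesce}, applied to the first two entries, shows that
$\s$ is regular at $X$.

Let $G\le A_n$ be the group generated by $\s$. Exactly one letter is moved by
both $u\tau_1'$ and $\tau_{2l}\tau'_{2l}$, so their commutator is a 3-cycle.
Suppose $G$ is imprimitive. Some double transposition moves a block, so the
blocks have size 2. But then the set of letters moved by any element of $G$ is a
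union of blocks, and two such sets cannot meet in a single letter. Thus $G$ is
primitive, and $G=A_n$ by Jordan's theorem.

To pass from $n$ to $n+1$ we use the step of \cite{MV}, Lemma 3.1. Replace an
entry $\tau\tau'$ by $\tau u$ and $u\tau'$, where $u=(\omega,n+1)$ and $\omega$
is fixed by $\tau\tau'$. The new tuple has genus $g$ and generates $A_{n+1}$. It
is regular at $X$ by Lemma \ref{coalesce}.\qed

\begin{Corollary}\label{codim}
The curves of genus $g$ that have no cover of degree $n$ as in Theorem
\ref{main} form a subset of $\M_g$ of codimension at least $n-2g-4$.
\end{Corollary}

\Proof This set is constructible. Let $W$ be a component of its closure, of
codimension $\delta$. The images of the finitely many Hurwitz spaces of degree
$d\le(g+3)/2$ cover $\M_g$, so a smooth subvariety of one of them dominates $W$.
Let $f:X\to\P$ be a general point of this subvariety, normalized to have simple
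poles. The Kodaira-Spencer map of the subvariety has rank $3g-3-\delta$ at $f$.
Moving the branch points is a surgery with constant $v_i$, so by (\ref{KS}) the
image of this map annihilates $H^0(2K-R)$. Hence $h^1(L^2)\le\delta$, and
$h^0(L^2)\le4+\delta$. Since $X$ is exceptional, Theorem \ref{main}(ii) gives
$n\le2g+4+\delta$.\qed

\section{Other cycle types}

\subsection{Tuples of genus 0}

We use the following result of Thom \cite{Th} (see also \cite{EKS},
Proposition 5.2).

\begin{quote}
(T)\ \ If the indices of the classes $C_1,\dots,C_k$ of $S_m$ add up to $m-1$,
then every $m$-cycle is a product $\s_1\cdots\s_k$ with $\s_i\in C_i$.
\end{quote}

\noindent The next proof combines it with a factorization into two cycles, of
the kind studied by Bertram \cite{Be}.

\begin{Lemma}\label{genus0}
Let $n\ge5$, and let $C_1,\dots,C_r$ be classes of $S_n$, possibly trivial,
whose indices add up to $2n-2$. Suppose that $\supp C_i\le n/2$ for $i\ge2$, and
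that for some $k\ge1$
$$\supp C_1\ \le\ 1+\ind C_1+\dots+\ind C_k\ \le\ n .$$
Then there are $\s_i\in C_i$ with product 1 that generate $A_n$ or $S_n$.
\end{Lemma}

\Proof Let $j$ be minimal with $\sum_{i\le j}\ind C_i\ge n$. Then $j>k$. Put
$$a=n-1-\sum_{i<j}\ind C_i,\qquad b=n-1-\sum_{i>j}\ind C_i .$$
We have $a,b\ge0$ and $0<a+b=\ind C_j<n/2$. Take $\tau\in C_j$. List the
$l=n-a-b$ cycles of $\tau^{-1}$, with the fixed letters last. Write the $i$-th
cycle as a concatenation $(U_iV_i)$ of two words, where $U_i$ is nonempty and
the $V_i$ have total length $a$. Let $\alpha$ be the cycle $(U_1U_2\cdots U_l)$,
of length $n-a$.

The product $\alpha\tau$ fixes all letters of $U_i$ but the last. It sends that
letter to the last letter of $U_{i+1}V_{i+1}$ (indices mod $l$), and it moves
each letter of $V_i$ one step back. So $\alpha\tau$ is a cycle of length
$l+a=n-b$. Both cycles have length $>n/2$, and $\supp C_1\le n-a$. By (T) we can
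write $\alpha=\s_1\cdots\s_{j-1}$ and $(\alpha\tau)^{-1}=\s_{j+1}\cdots\s_r$
with $\s_i\in C_i$. With $\s_j=\tau$, the product of all $\s_i$ is 1.

It remains to show $\langle\alpha,\tau\rangle\supseteq A_n$. Let $T$ be the set
moved by $\tau$, and let $z_1,\dots,z_p$ be the fixed letters, in the order
listed. For $1\le\nu\le p$, the element $\tau_\nu=\alpha^{-\nu}\tau\alpha^\nu$
moves $z_\nu$ and fixes all letters outside $T\cup\{z_1,\dots,z_\nu\}$. The
nontrivial cycles of $\tau_1$ arise from those of $\tau$ by replacing the first
letter of $U_i$ with the first letter of $U_{i+1}$. So
$\langle\tau,\tau_1\rangle$ is transitive on $T\cup\{z_1\}$. By induction,
$\langle\tau,\tau_1,\dots,\tau_\nu\rangle$ is $\nu$-transitive on
$T\cup\{z_1,\dots,z_\nu\}$. Since $p\ge|T|$, the group
$\langle\alpha,\tau\rangle$ contains all of $C_j$, and therefore $A_n$.\qed

\subsection{Classes with several 2-cycles}

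\begin{Theorem}\label{twocycles}
Let $g\ge2$, and let $C$ be a class of $S_n$ with $t\ge2$ cycles of length 2.
Suppose that $r\cdot\ind C=2n+2g-2$ and
$$r\ \ge\ 3g+3+\max(2,\lceil g/t\rceil).$$
Then every curve of genus $g$ has a cover to $\P$ of degree $n$ with $r$ branch
points, with all branch cycles in $C$, and with monodromy group $A_n$ or $S_n$.
\end{Theorem}

\Proof Put $\iota=\ind C$. The case $\iota=2$ follows from Theorem \ref{main},
so let $\iota\ge3$. Let $p\in X$ be a point that is not a Weierstrass point, and
let $f$ have polar divisor $(g+1)p$. In Lemma \ref{core} we have $P=(g+2)p$,
$c=0$ and $\deg R=3g$. We get a tuple on a set $\Omega$ of $g+2$ letters,
regular at $X$, that consists of $3g+2$ transpositions followed by a
$(g+1)$-cycle.

Let $j=\max(2,\lceil g/t\rceil)$. By (T), the $(g+1)$-cycle is a product of $j$
involutions of index $\lfloor g/j\rfloor$ or $\lceil g/j\rceil$, with total
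index $g$. Each has index at most $t$. Replace the cycle by these factors. The
tuple is still regular at $X$, by Lemma \ref{coalesce}. Pad it with trivial
entries to obtain $(\rho_1,\dots,\rho_{r-1})$.

Let $Y$ be a set of $n'=n-g-2=r\iota/2-2g-1$ further letters. The integer
$(r-8)\iota$ is even and at least $9(g-1)\ge4g+1$. Hence $n'\ge4\iota$. Also
$n'>g+2$. For $i\ge2$, let $C_i$ be the cycle type on $Y$ obtained from the
nontrivial cycles of $C$ by removing $\ind\rho_i$ cycles of length 2. Let $C_1$
be obtained from two disjoint copies of these cycles by removing three cycles of
length 2. The indices of the $C_i$ add up to $r\iota-2-(4g+2)=2n'-2$. We have
$\supp C_i\le2\iota\le n'/2$ for $i\ge2$, and
$$\supp C_1\ \le\ 4\iota-4\ =\ 1+\ind C_1+\ind C_2+\ind C_3\ \le\ n'.$$
So Lemma \ref{genus0} gives $\pi_i\in C_i$ with product 1, generating a group
that contains ${\rm Alt}(Y)$.

Write $\pi_1=\pi'\pi''$ with disjoint factors, where $\pi'$ lacks two of the
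2-cycles of $C$ and $\pi''$ lacks one. Let $u$ be the transposition of a letter
of $\Omega$ fixed by $\rho_1$ and a letter of $Y$ fixed by $\pi_1$. Then
$$\s=(\rho_1\pi'u,\ u\pi'',\ \rho_2\pi_2,\ \dots,\ \rho_{r-1}\pi_{r-1})$$
is an admissible tuple of $r$ elements of $C$. It is regular at $X$ by Lemma
\ref{coalesce}.

The group generated by the $\rho_i\pi_i$ has order at least $n'!/2>(g+2)!$. So
the kernel of its action on $\Omega$ is nontrivial. This kernel is normalized by
${\rm Alt}(Y)$ and therefore contains it. Thus $\s$ generates a transitive group
containing ${\rm Alt}(Y)$, where $|Y|>n/2$. Such a group is primitive and
contains a 3-cycle, so it contains $A_n$.\qed

\subsection{Arbitrary classes}

Here we need a different local model.

\begin{Lemma}\label{model2}
Let $k\ge0$ and $m\ge k+2$, and let $\nu_1,\dots,\nu_m$ be positive integers
with sum $\nu$. For $\theta\in\bC^m$ write
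$$G_\theta(z)=\prod_i(z-\theta_i)^{\nu_i}=z^\nu+b_1(\theta)z^{\nu-1}+\dots+b_\nu(\theta).$$
There is a point $\theta$ at which $(b_1,\dots,b_k)$ vanishes and is a
submersion, and at which the $m$ numbers $\int_0^{\theta_i}G_\theta\,dz$ are
distinct.
\end{Lemma}

\Proof By Newton's identities we may replace $b_1,\dots,b_k$ by the power sums
$\sum_i\nu_i\theta_i^j$, $1\le j\le k$. Let $V$ be the cone on which they
vanish. A point of $V$ whose coordinates take at most $k$ distinct values is
zero, by Vandermonde's determinant and the positivity of the $\nu_i$. Hence
$\dim(V\cap\Lambda)=\dim\Lambda-k$ for every subspace $\Lambda$ of dimension
$\ge k$ that is defined by equating coordinates. In particular, a component
$V_0$ of $V$ has dimension $m-k$ and lies in no hyperplane $\theta_i=\theta_j$.

For $i\ne j$, the substitution $z=\theta_i+\zeta(\theta_j-\theta_i)$ gives
$$\int_{\theta_i}^{\theta_j}G_\theta\,dz=(\theta_j-\theta_i)^{\nu_i+\nu_j+1}E_{ij}(\theta).$$
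Here $E_{ij}$ is a polynomial whose restriction to $\theta_i=\theta_j$ is a
nonzero constant times $\prod_{l\ne i,j}(\theta_i-\theta_l)^{\nu_l}$. Suppose
$E_{ij}$ vanishes on $V_0$. Then $V_0\cap\{\theta_i=\theta_j\}$, which has
dimension $m-k-1$, lies in the union of the subspaces
$\theta_i=\theta_j=\theta_l$. But $V$ meets these in dimension $m-k-2$. So at a
general point of $V_0$ the $m$ integrals are distinct. The $\theta_i$ are
distinct there as well, so the Jacobian matrix $(j\nu_i\theta_i^{j-1})$ has
rank $k$.\qed

The next proof uses two ideas from \cite{AP}. One finds an exact differential by
an intersection in projective space, and one concentrates many of its zeros at a
general point.

\begin{Lemma}\label{cycles}
Let $e_1,\dots,e_{6g}\ge2$. There are a subset $I\subseteq\{1,\dots,6g\}$, an
integer $N\ge2$, and a tuple in $S_N$, regular at $X$, that consists of an
$e_i$-cycle for each $i\in I$, followed by an $N$-cycle.
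\end{Lemma}

\Proof Put $\nu_i=e_i-1$, $l=\sum\nu_i-2g+2$ and $k=3g-2$. Choose $x\in X$ with
$H^0(2K-(3g-3)x)=0$, and a point $p\ne x$. Set $x_i=x$ for $i>3g$. Consider the
map that sends $(x_1,\dots,x_{3g})\in X^{3g}$ to the class of
$\sum_{i=1}^{6g}\nu_ix_i$ in the Picard variety. It is surjective, since it is
proper and its differential is surjective at a general point. So the divisors of
this form in $|K+lp|$ make up a closed subset of dimension $\ge2g$. A
differential whose only pole is $p$ has no residue, so it is exact if its $2g$
periods vanish. These are linear conditions. Hence there is a function $f$ with
$${\rm div}(df)=\sum_i\nu_ix_i-lp .$$
Its only pole is $p$. Let $N$ be its degree, and let $I=\{i:x_i\ne p\}$.

At each zero $y$ of $df$, choose a coordinate with $f=f(y)+z^e/e$, where
$e-1=\sum_{x_i=y}\nu_i$. Put $\eta=\e^{k+1}$. For $y\ne x$ set
$$F_y=f(y)+\eta u_y+\int_0^z\prod_{x_i=y}(\zeta-\eta\theta_i)^{\nu_i}\,d\zeta .$$
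Here the $u_y$ are distinct nonzero constants. The constants $\theta_i$ are
chosen so that $F_y$ takes distinct values at the points $\eta\theta_i$ for
$\eta\ne0$. If there are several of them, Lemma \ref{model2} with $0$ in place
of $k$ provides such a choice.

At least $3g=k+2$ of the $x_i$ equal $x$. For the corresponding $\nu_i$, Lemma
\ref{model2} gives a holomorphic map $a\mapsto\theta(a)$ near $0\in\bC^k$, with
$b_j(\theta(a))=a_j$ for $j\le k$ and with distinct integrals. Set
$$F_x=f(x)+\int_0^z\prod_{x_i=x}(\zeta-\e\theta_i(a))^{\nu_i}\,d\zeta,
\qquad a_j=\e^{k+1-j}w_j .$$
With $e\ge k+3$ the ramification index at $x$, we have
$$F_x=f+\e^{k+1}\Bigl(\,\sum_{j=1}^k\frac{w_jz^{e-j}}{e-j}
+\frac{b_{k+1}(\theta(0))\,z^{e-k-1}}{e-k-1}+O(\e)\Bigr).$$

In Lemma \ref{surgery} the map $\kappa$ is again affine. A quadratic
differential annihilated by the image of its linear part vanishes to order
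$k-1=3g-3$ at $x$, so it is zero. Thus $\kappa$ is surjective, and (a) holds for
some $w_0$. Within each disc the critical values are distinct. Those of $F_y$
are $f(y)+\eta u_y+o(\eta)$, and those of $F_x$ are $f(x)+o(\eta)$. So all of
them are distinct for small $\e\ne0$, and (b) holds with the required cycle
types.\qed

\begin{Theorem}\label{all}
Let $g\ge2$ and $r\ge12g+2$. Let $C_1,\dots,C_r$ be nontrivial classes of $S_n$
whose indices add up to $2n+2g-2$. Suppose that the $C_i$ are all equal, or that
each of them moves at most $n/2$ letters. Then every curve of genus $g$ has a
cover to $\P$ of degree $n$ with branch cycles $\s_i\in C_i$ and with monodromy
group $A_n$ or $S_n$.
\end{Theorem}

\Proof If all classes equal $C$, then $n\ge(6g+1)\ind C-g+1\ge4\ind C$. So in
either case $\supp C_i\le n/2$. Also $n\ge5$. Order the classes so that the
indices $\iota_i=\ind C_i$ are nondecreasing. Since $r\ge2(6g+1)$, we have
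\begin{equation}\label{half}
\iota_1+\dots+\iota_{6g+1}\ \le\ n+g-1 .
\end{equation}

For $i\le6g$, let $e_i\ge2$ be the length of a cycle of $C_i$, and let $C_i'$ be
the cycle type formed by the other nontrivial cycles. Take $I$, $N$ and the
$e_i$-cycles $\rho_i$ from Lemma \ref{cycles}. Put
$\iota'=\sum_{i\in I}\ind C_i'$ and $M=\iota'+\iota_{6g+1}$. Then
$\supp C_i'\le2\ind C_i'\le M$ for $i\in I$. Apply (T) on $M$ new letters, to
the $C_i'$ followed by $\iota_{6g+1}-1$ transpositions. This gives elements
$\rho_i'\in C_i'$ whose product has index $\iota'$.

Let $\s_i=\rho_i\rho_i'$ for $i\in I$, and let $\mu$ be the product of these
elements. By the Riemann-Hurwitz formula for the tuple of Lemma \ref{cycles},
$$\ind\mu=N-1+\iota'=\sum_{i\in I}\iota_i-2g .$$
Together with (\ref{half}) this gives
$$\supp\mu\ \le\ N+M\ =\ 1+\ind\mu+\iota_{6g+1}\ \le\ n .$$
So we can regard $\s_i$ as an element of $C_i\subset S_n$. Now apply Lemma
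\ref{genus0}, with $k=2$, to the class of $\mu$, the class $C_{6g+1}$, and the
remaining $C_i$ with $i\notin I$. After conjugating, we get a tuple with product
1 and first entry $\mu$ that generates $A_n$ or $S_n$. Replace $\mu$ by its
factors $\s_i$, $i\in I$. The resulting tuple has the prescribed classes and
genus $g$, and its group contains $A_n$. Lemma \ref{coalesce}, applied to the
block of entries with $i\notin I$, shows that it is regular at $X$.\qed

\begin{Remark}\rm
(a) The bound on $r$ in Theorem \ref{all} cannot be lowered to $4g-2$. On a
hyperelliptic curve of genus $g\ge3$, every function of degree $g$ factors
through the hyperelliptic map, so its branch cycles are not all transpositions.
By Theorem \ref{main}, double transpositions need only
$\lfloor13(g+1)/4\rfloor$ branch points.

(b) According to the preprint \cite{SWZ}, Theorem 1.1, every list of nontrivial
classes of prime degree that satisfies the Riemann-Hurwitz relation is realized
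by a connected cover. This can replace Lemma \ref{genus0} in the last proof. For
prime $n$ one then obtains the existence assertion of Theorem \ref{all} for
arbitrary nontrivial classes, without the statement about the monodromy group.
\end{Remark}

\end{document}
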